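# Optimal squeezing of vortex light in a dark-state medium by Gouy phase matching

Claude

*Autonomous unpublished manuscript*

**We determine how strongly a resonant Λ medium of optical density α, driven by two equally intense fields, can squeeze vortex light. Existing treatments neglect diffraction, and we prove that the quadrature variance then cannot fall faster than α^(−1/2). When the two-photon detuning follows the beam intensity, the linearized problem with diffraction is exactly solvable, and the Gouy phase can phase-match a higher radial mode. For weak fields and negligible ground-state relaxation, the optimal variance is 1/(1+α/8) for every topological charge. At α = 1000 this is 21.0 dB, against about 11 dB predicted previously. The optimum uses lossless relay optics, while a single cell without them gives 12/α asymptotically. We also prove, without linearization, that no single-pass protocol can go below 1/(1+α/2).**

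Atomic media were the first source of squeezed light [1], and their main resource is the optical density α. Squeezing by coherent population trapping (CPT) was studied in a cavity by Dantan et al. [2] and in a single pass by Chuang, Lee, and Yu [3]. The latter found an optimal variance $V\propto\alpha^{-1/2}$ for plane waves. Other proposals use polarization self-rotation [4], repeated passes [5], or counterpropagating plane waves in a four-level medium near its oscillation threshold [6]. Without ground-state relaxation, the formulas of Ref. [6] imply $V\propto1/\alpha$ in that geometry.

Squeezed light with orbital angular momentum has been obtained by mode conversion [7] and by pumping an atomic vapor with a vortex beam [8]. In vapors, the nonlinear interaction also spreads the squeezing over several transverse modes [9]. Meng et al. [10] recently proposed generating squeezed vortex light in a coherently prepared Λ medium. They located optimal parameters numerically for α ≤ 30, using propagation equations without diffraction.

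In this Letter, we show that diffraction changes the scaling in this three-level medium from $\alpha^{-1/2}$ to $\alpha^{-1}$. We find the exact optimum and prove that no single-pass scheme has a better exponent. The scheme draws on three known ideas. Diffraction can phase-match a Kerr interaction [11], the Gouy phase selects modes in four-wave mixing [12], and a rotation added to a shear gives exponential squeezing [13].

We use the Λ system of Refs. [3,10]. The signal field $\Omega_s$ couples $|g_1\rangle$ to $|e\rangle$, the control field $\Omega_c$ couples $|g_2\rangle$ to $|e\rangle$, and $|e\rangle$ decays to each ground state at rate Γ/2. For detunings $\Delta_s=-\Delta_c=\delta/2$,

$$H=\frac{\hbar\delta}{2}(\sigma_{g_1g_1}-\sigma_{g_2g_2})-\frac{\hbar}{2}\left(\hat\Omega_s\sigma_{eg_1}+\hat\Omega_c\sigma_{eg_2}+\text{H.c.}\right).\tag{1}$$

An operator $Y$ of one atom obeys the Heisenberg–Langevin equation

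$$\dot Y=\mathcal LY+\sum_{\mu=s,c}\left([L_\mu^\dagger,Y]f_\mu+f_\mu^\dagger[Y,L_\mu]\right).\tag{2}$$

Here $L_{s,c}=i\sqrt{\Gamma/2}\,\sigma_{g_{1,2}e}$, $\mathcal L$ is the corresponding Lindblad generator, and the vacuum noises $f_\mu$ of different atoms are independent. The fields satisfy

$$\left(\partial_z+c^{-1}\partial_t-\frac{i}{2k}\nabla_\perp^2\right)\hat\Omega_{s,c}=\frac{i\Gamma n(z)\sigma_0}{2}\,\sigma_{g_{1,2}e},\tag{3}$$

where $n(z)$ is the atomic density and $\sigma_0$ the resonant cross section. We measure distance by $\zeta=\frac12\int^z n\sigma_0\,dz$, which runs from 0 to α/2. A prime denotes $d/d\zeta$. The input is coherent, and $V=1$ is the vacuum level.

Except in the general bound (15), we make the following assumptions:

- The fields are balanced, $|\Omega_s|=|\Omega_c|$, as in Ref. [3] and beyond the entrance layer in Ref. [10].
- Ground-state relaxation is absent, as in the detuning scans of both papers.
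- Fluctuations are linearized about the steady state and observed at zero frequency.
- We take the weak-field limit $|\Omega_c|/\Gamma\to0$ at fixed

$$\epsilon\equiv\tan\vartheta=\Gamma\delta/|\Omega_c|^2 .\tag{4}$$

The parameter ε need not be small. We write $S=\sin\vartheta$ and $C=\cos\vartheta$.

*Generation of squeezed vortex light.* The atomic response is derived in Supplement 1, Section A. Its contribution to the mean fields is

$$\Omega_{s,c}'=\tfrac12(-S^2\pm iSC)\,\Omega_{s,c}.\tag{5}$$

Let $a_s$ and $a_c$ be the field fluctuations, each referred to the local phase of its mean field. Define $a_b=(a_s+a_c)/\sqrt2$ and $a_d=i(a_s-a_c)/\sqrt2$, with quadratures $X=a+a^\dagger$ and $P=-i(a-a^\dagger)$. The atoms act on $\mathbf X=(X_b,X_d)$ and $\mathbf P=(P_b,P_d)$ through the drift matrices

$$K_X=\begin{pmatrix}\frac12S\sin3\vartheta&0\\ SC\cos2\vartheta&-\frac12S^2\end{pmatrix},\qquad K_P=\begin{pmatrix}-\frac12S^2&-SC\\0&\frac12S^2\end{pmatrix}.\tag{6}$$

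They add mutually uncorrelated noises to $\mathbf X$ and $\mathbf P$. For $\mathbf v=(v_b,v_d)$, the diffusion matrices are given by

$$\begin{aligned}\mathbf v\cdot D_X\mathbf v&=S^2\left[|\mathbf v|^2+2C(Cv_b-Sv_d)(v_b\cos2\vartheta-v_d\sin2\vartheta)\right],\\ \mathbf v\cdot D_P\mathbf v&=S^2|\mathbf v|^2 .\end{aligned}\tag{7}$$

The Laguerre–Gaussian (LG) modes of charge $l$ are

$$u_{pl}=F_{pl}(r,z)\exp\left[il\varphi+ikr^2/2R(z)-i(2p+|l|+1)\psi(z)\right].$$

Here $R$ is the wavefront radius, $\psi=\arctan(z/z_R)$ is the Gouy phase, and the $F_{pl}$ are real and orthonormal in $p$. We inject both fields in $u_{0l}$ and choose

$$\delta(r,z)=\epsilon(z)\,|\Omega_c(r,z)|^2/\Gamma.\tag{8}$$

The coefficients in Eqs. (5)–(7) are then independent of $r$. The mean fields therefore remain balanced and stay exactly in $u_{0l}$.

Next we project the fluctuations onto $F_{pl}$. Since this function is real, the projection leaves Eqs. (6) and (7) unchanged. Up to the carrier phase from Eq. (5), the projected operator is $e^{-2ip\psi}$ times the annihilation operator of $u_{pl}$. Diffraction thus only rotates it, at the rate $\nu_\mu=2p\,\psi_\mu'$, where we allow the two fields different Gouy phases. With $\nu_\pm=(\nu_c\pm\nu_s)/2$, each radial mode obeys the closed equations

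$$\begin{aligned}\mathbf X'&=(K_X+\nu_-E)\mathbf X+\nu_+\mathbf P+\mathbf n_X,\\ \mathbf P'&=(K_P+\nu_-E)\mathbf P-\nu_+\mathbf X+\mathbf n_P,\end{aligned}\qquad E=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{9}$$

The charge $l$ does not appear. For $p\ge1$ the mean field vanishes, so the output is a squeezed vacuum of definite charge.

Write Eq. (9) as $\mathbf R'=M\mathbf R+\mathbf n$, with $\mathbf R=(\mathbf X,\mathbf P)$, and set $K=K_X\oplus K_P$ and $D=D_X\oplus D_P$. If $\mathbf v'=-M^T\mathbf v$, then $(\mathbf v\cdot\mathbf R)'=\mathbf v\cdot\mathbf n$. The normalized output quadrature along $\mathbf v(\alpha/2)$ therefore has variance

$$V=\frac{|\mathbf v(0)|^2+\int_0^{\alpha/2}\mathbf v\cdot D\mathbf v\,d\zeta}{|\mathbf v(\alpha/2)|^2}.\tag{10}$$

This formula also holds when ε depends on transverse position, with the scalar products integrated over the transverse plane.

Without diffraction, Eq. (10) implies (Supplement 1, Section B)

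$$V\ge\frac{3}{4\left(1+\sqrt{\alpha/2}\right)}\tag{11}$$

for every detuning profile and every joint quadrature of the two fields. Thus no tuning of the diffraction-free scheme improves on $\alpha^{-1/2}$.

*Optimal squeezing.* We first give the two fields opposite Gouy phases, so that $\nu_+=0$. To do this, divide the medium into slices. Between slices, send each field through a lossless lens relay that restores its beam parameters and adds a chosen Gouy phase. Only ψ modulo π matters, so negative increments are available. As the slices become thin, the evolution converges to Eq. (9) with any prescribed continuous $\nu_-(\zeta)$.

Equation (6) can be written as

$$K_P=-\frac S2\begin{pmatrix}S&C\\C&-S\end{pmatrix}-\frac{SC}{2}E .$$

The reflection matrix in the first term fixes the unit vector $\mathbf e=(\cos\beta,\sin\beta)$ with $\beta=\pi/4-\vartheta/2$. This vector also satisfies $\mathbf e'=\frac12\vartheta'E\mathbf e$. Choosing $\nu_-=(SC+\vartheta')/2$ then gives

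$$(\mathbf e\cdot\mathbf P)'=-\tfrac12S\,\mathbf e\cdot\mathbf P+\mathbf e\cdot\mathbf n_P .$$

By Eq. (7), the variance of this quadrature obeys $V'=-SV+S^2$.

The right-hand side is smallest at $S=V/2$, where $V'=-V^2/4$. Hence the profile $\sin\vartheta=2/(\zeta+4)$ yields our main result,

$$\boxed{V_{\rm opt}=\frac{1}{1+\alpha/8}}\tag{12}$$

for every α and $l$. The detuning is large at the entrance, where absorption does little harm, and decreases as the squeezing builds up. By Eq. (5), the pump transmission is $e^{-(1-V_{\rm opt})}>1/e$.

Equation (12) cannot be improved under our assumptions. Supplement 1, Section C, shows that

$$\mathbf v\cdot D\mathbf v+2W\,\mathbf v\cdot K\mathbf v+\tfrac14W^2|\mathbf v|^2\ge0\tag{13}$$

for all $\mathbf v$, all ϑ, and $0\le W\le1$. Take $W=1/(1+\zeta/4)$. Diffraction and lossless passive optics conserve $|\mathbf v|$, so

$$(W|\mathbf v|^2)'=-\tfrac14W^2|\mathbf v|^2-2W\,\mathbf v\cdot K\mathbf v\le\mathbf v\cdot D\mathbf v .$$

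Integration and Eq. (10) give $V\ge1/(1+\alpha/8)$. Because Eq. (13) holds at each point, the bound covers all beam shapes, detuning profiles, detected modes, and intermediate lossless passive optics that keep the fields balanced.

*Squeezing in a single cell.* Without relays, $\nu_-=0$. Any $\nu_+>0$ is obtained from the density profile

$$n(z)\sigma_0=\frac{4p\,z_R}{\nu_+(z^2+z_R^2)},$$

provided that $\int\nu_+d\zeta<2\pi p$.

Take a constant ε with $0<\epsilon<1/\sqrt3$. Let τ be the positive root of $\tau^2=(1-\epsilon\tau)\cos2\vartheta$, and set $\nu_+=SC(\tau-\epsilon)/2$, which is positive in this range. Substitution in Eq. (9) shows that $-\tau X_b+X_d+\tau P_b+P_d$ decays at the rate $SC\tau/2$. With Eq. (7), its normalized variance is

$$\begin{aligned}V&=V_\infty+(1-V_\infty)\,e^{-SC\tau\alpha/2},\\ V_\infty&=\frac{\epsilon}{\tau}\left[1+\frac{C(S+C\tau)(\tau\cos2\vartheta+\sin2\vartheta)}{1+\tau^2}\right].\end{aligned}\tag{14}$$

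For small ε, the squeezed mode is almost entirely the control field, and $V_\infty\simeq3\epsilon/2$. The choice $\epsilon=(2/\alpha)\ln(\alpha/3)$ gives $V\simeq(3/\alpha)[1+\ln(\alpha/3)]$.

Tapering removes the logarithm. For $S=2\nu_+=2/(\zeta+4)$ and $2\pi p>\ln(1+\alpha/8)$, a single cell gives $V=[12+o(1)]/\alpha$ (Supplement 1, Section D).

*Limit for any single pass.* We now drop all four assumptions listed above. Let $A^{\rm out}$ annihilate any normalized output mode. Let $u_\mu(\mathbf r,t)$ be that mode propagated backward through the lossless optics with the atoms removed. Equation (3) is linear in the dipoles, so

$$A^{\rm out}=A^{\rm in}+\sum_{j,\mu}\int c_{j\mu}(t)L_{j\mu}(t)\,dt,\qquad c_{j\mu}=\sqrt{\sigma_0/2}\;u_\mu^*(\mathbf r_j,t),$$

where $j$ labels the atoms. In a single pass $u$ has unit norm in every transverse plane, and hence $\sum\int|c_{j\mu}|^2dt=\alpha/2$.

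The spontaneously emitted fields obey the input–output relation $f^{\rm out}_{j\mu}=f_{j\mu}+L_{j\mu}$ [14]. With $G=\sum\int c_{j\mu}f_{j\mu}\,dt$, the atomic operators cancel in the difference:

$$A^{\rm out}-G^{\rm out}=A^{\rm in}-G^{\rm in}.$$

Every quadrature of the right-hand side has variance $1+\alpha/2$. The operator $G^{\rm out}$ belongs to other output channels, so it commutes with $A^{\rm out}$ and its adjoint. Therefore $[X_A^{\rm out},P_A^{\rm out}-P_G^{\rm out}]=2i$, and the uncertainty relation gives

$$V\ge\frac{1}{1+\alpha/2}.\tag{15}$$

No property of the atomic Hamiltonian or initial atomic state was used. The bound covers pulses, saturation, arbitrary detunings, ground-state relaxation, and any coherent preparation. It is a free-space counterpart of the familiar escape-efficiency limit of a cavity squeezer, and it parallels the optical-density limit on quantum memories [15].

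Table 1 compares the results. Its first row is the large-α form of the analytic variance in Ref. [3], $V\simeq4/(\alpha\epsilon)^2+\alpha\epsilon^2/3$, whose minimum is $4/\sqrt{3\alpha}$.

**Table 1. Squeezing, $-10\log_{10}V$ in dB, from the closed-form expressions**

| | α = 100 | α = 1000 | α = 10⁴ |
|---|---|---|---|
| Plane-wave CPT [3] | 6.4 | 11.4 | 16.4 |
| Ceiling without diffraction, Eq. (11) | 10.3 | 14.9 | 19.8 |
| Single cell, Eq. (14), ε = 0.065, 0.012, 0.0016 | 8.4 | 16.8 | 25.6 |
| **Optimum, Eq. (12)** | **11.3** | **21.0** | **31.0** |
| Ceiling for any single pass, Eq. (15) | 17.1 | 27.0 | 37.0 |

The $^{87}$Rb levels suggested in Ref. [10], $|F=1,m_F=\pm1\rangle$ and $|F'=1,m_F=0\rangle$ on the D1 line, suit this scheme. The two fields are then the circular components of one linearly polarized vortex beam, and each quadrature above belongs to a single polarization mode. The vector light shift of a far-detuned beam in the same LG mode has the transverse profile required by Eq. (8), although its strength must be controlled along $z$. The single-cell example at α = 1000 needs $p=1$ and a Gouy phase of 1.47 rad, or a cell about $1.8z_R$ long.

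The tabulated values are ideal. As an estimate, approaching them requires a ground-state relaxation rate $\Gamma_{12}\ll\epsilon^2|\Omega_c|^2/\Gamma$ and an analysis frequency well below δ, across the detected mode. Optical loss near the output must also be small compared with $V$. We have not solved the model with these imperfections.

In conclusion, an intensity-matched detuning and Gouy phase matching let a resonant, balanced Λ medium squeeze a vortex mode of any charge to $V=1/(1+\alpha/8)$. This value is optimal for such media and lies within a factor of four of the bound on every single-pass protocol. Whether unbalanced or far-detuned driving can recover part of that factor remains open.

**Data availability.** No experimental or simulation data were generated.

**Supplemental document.** Supplement 1 follows the references.

## References

1. R. E. Slusher et al., Phys. Rev. Lett. **55**, 2409 (1985).
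2. A. Dantan, J. Cviklinski, E. Giacobino, and M. Pinard, Phys. Rev. Lett. **97**, 023605 (2006).
3. Y.-L. Chuang, R.-K. Lee, and I. A. Yu, Phys. Rev. A **96**, 053818 (2017).
4. A. B. Matsko et al., Phys. Rev. A **66**, 043815 (2002).
5. J. F. Sherson and K. Mølmer, Phys. Rev. Lett. **97**, 143602 (2006).
6. M. D. Lukin, A. B. Matsko, M. Fleischhauer, and M. O. Scully, Phys. Rev. Lett. **82**, 1847 (1999).
7. M. Semmler et al., arXiv:1601.03961.
8. M. Zhang, J. Soultanis, I. Novikova, and E. E. Mikhailov, arXiv:1310.5594.
9. M. Zhang et al., arXiv:1507.02247.
10. F. Meng, H. Zhu, X.-Y. Huang, and G.-F. Zhang, arXiv:2607.19853.
11. V. I. Bespalov and V. I. Talanov, JETP Lett. **3**, 307 (1966).
12. R. F. Offer et al., arXiv:2007.14125.
13. W. Muessel et al., Phys. Rev. A **92**, 023603 (2015).
14. C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).
15. A. V. Gorshkov et al., Phys. Rev. Lett. **98**, 123601 (2007).
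16. E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Ch. 3, Theorem 8.1.

## Supplement 1

### A. Atomic response and noise

Absorb the local field phases into the ground states, and replace $|e\rangle$ by $-i|e\rangle$. Define

$$|b\rangle=\frac{|g_1\rangle+|g_2\rangle}{\sqrt2},\qquad |d\rangle=\frac{i(|g_1\rangle-|g_2\rangle)}{\sqrt2}.$$

Use units with $\hbar=\Gamma/2=1$, and put $w=\sqrt2|\Omega_c|/\Gamma$ and $h=\delta/\Gamma$, so that $\epsilon=2h/w^2$. The modes $a_b$ and $a_d$ couple to $L_\mu=|\mu\rangle\langle e|$ with $\mu=b,d$. At the mean field,

$$-iH=w(\sigma_{be}-\sigma_{eb})+h(\sigma_{bd}-\sigma_{db}),$$
$$\mathcal LY=i[H,Y]-\{\sigma_{ee},Y\}+(Y_{bb}+Y_{dd})\sigma_{ee}.$$

*Steady state.* The stationary density matrix is real, with

$$\rho_{ee}^{-1}=1+\frac{2(1+h^2)}{w^2}+\frac{w^2}{2h^2},\qquad \rho_{bb}=\left(\frac12+\frac{1+h^2}{w^2}\right)\rho_{ee},$$
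$$\rho_{bd}=\frac{\rho_{ee}}{2h},\qquad\rho_{be}=-\frac{\rho_{ee}}{w},\qquad\rho_{de}=\left(\frac hw-\frac w{2h}\right)\rho_{ee}.$$

To leading order as $w\to0$ at fixed ε,

$$\rho_{bb}=1-\rho_{dd}=\tfrac12S^2,\quad\rho_{bd}=\tfrac12SC,\quad\rho_{\mu e}=-w\rho_{\mu b},\quad\rho_{ee}=w^2\rho_{bb}.\tag{S1}$$

Thus $\langle L_b\rangle=-wS^2/2$ and $\langle L_d\rangle=-wSC/2$, which gives Eq. (5).

*Fluctuations.* Normalize the fields to photon flux density, so that the fluctuation of $\hat\Omega_\mu$ is $\sqrt{\sigma_0\Gamma}\,a_\mu$. The source term for a field quadrature $\mathbf v\cdot\mathbf R$ in Eq. (3) is then $n\sqrt{\sigma_0/2}\,(J-\langle J\rangle)$, where $J$ is the same quadrature formed from the $L_\mu$. Field fluctuations enter Eq. (2) through the replacement $f_\mu\to f_\mu+\sqrt{\sigma_0/2}\,a_\mu$.

Let the Hermitian operator $Y$ solve $\mathcal LY=\langle J\rangle-J$, and set $B_\mu=[Y,L_\mu]$. Equation (2) becomes

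$$J-\langle J\rangle=-\dot Y+\sum_\mu\left[B_\mu^\dagger\left(f_\mu+\sqrt{\sigma_0/2}\,a_\mu\right)+\text{H.c.}\right].$$

The term $\dot Y$ drops out at zero frequency. Linearization replaces $B_\mu$ by its mean where it multiplies $a_\mu$. Summing over independent atoms gives

$$\begin{aligned}\mathbf v\cdot\mathbf R'&=\sum_\mu\left(\mathrm{Re}\langle B_\mu\rangle X_\mu+\mathrm{Im}\langle B_\mu\rangle P_\mu\right)+\text{noise},\\ \mathbf v\cdot D\mathbf v&=\sum_\mu\langle B_\mu^\dagger B_\mu\rangle.\end{aligned}\tag{S2}$$

In the solutions below, the ground-state block $Y_g$ is $O(1/w)$, $Y_{\mu e}=O(1)$, and $Y_{ee}=O(w)$. By Eq. (S1), the limits of the averages in Eq. (S2) can therefore be computed within the ground-state space, using

$$B_\mu\to-wY_g|\mu\rangle\langle b|-|\mu\rangle\left(Y_{eb}\langle b|+Y_{ed}\langle d|\right).\tag{S3}$$

*X quadratures.* Take $J=\sum v_\mu(L_\mu+L_\mu^\dagger)$ and $m=\langle J\rangle$. Substitution verifies the real symmetric solution

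$$Y_{be}=-\frac mw,\qquad Y_{bd}=\frac m{2h},\qquad Y_{de}=v_d+m\left(\frac w{2h}-\frac hw\right),$$
$$Y_{bb}=-Y_{dd}=\frac{wY_{de}}{2h},\qquad Y_{ee}=-\frac{3m}2 .$$

Put $A_1=Sv_b+Cv_d$ and $A_2=Sv_d-Cv_b$. In the limit, $Y_{be}=SA_1$, $Y_{de}=SA_2$, $wY_{bd}=-CA_1$, and $wY_{bb}=CA_2$. In the basis $(b,d)$, Eq. (S3) gives

$$B_b=-\begin{pmatrix}SA_1+CA_2&SA_2\\-CA_1&0\end{pmatrix},\qquad B_d=-\begin{pmatrix}-CA_1&0\\SA_1-CA_2&SA_2\end{pmatrix}.$$

Averaging with Eq. (S1),

$$\langle B_b\rangle=\tfrac12S(v_b\sin3\vartheta+v_d\cos3\vartheta),\qquad\langle B_d\rangle=-\tfrac12SA_2,$$
$$\sum_\mu\langle B_\mu^\dagger B_\mu\rangle=S^2\left[|\mathbf v|^2+2CA_2(SA_1+CA_2)\right].$$

*P quadratures.* Take $J=-i\sum v_\mu(L_\mu-L_\mu^\dagger)$, which has zero mean. The only nonzero elements of $Y$ are $Y_{be}=-iv_b$, $Y_{bd}=-i(v_d+hv_b)/w$, and their conjugates. Equation (S3) gives

$$B_b=-i(v_b|b\rangle+v_d|d\rangle)\langle b|,\qquad B_d=i(v_d|b\rangle-v_b|d\rangle)\langle b|.$$

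Hence

$$\langle B_b\rangle=-\tfrac i2SA_1,\qquad\langle B_d\rangle=\tfrac i2SA_2,\qquad\sum_\mu\langle B_\mu^\dagger B_\mu\rangle=S^2|\mathbf v|^2 .$$

The $B_\mu$ are real for $X$ and imaginary for $P$, and ρ is real. The two sectors therefore have no cross diffusion, which proves Eq. (7).

Finally, the reference phases of the two fields advance at the rates $\pm SC/2$ given by Eq. (5). This adds $-\frac12SC\,E$ to both drift matrices read off from Eq. (S2), and the result is Eq. (6). For small ε, the drift reproduces the leading-order magnitudes of all four propagation coefficients in Ref. [3].

### B. Proof of Eq. (11)

Without diffraction, different transverse points evolve independently, as do the $X$ and $P$ sectors. It suffices to treat one sector at one point.

For $\mathbf v=(\cos\phi,\sin\phi)$ and $\chi=2\phi+2\vartheta$, Eqs. (6) and (7) give

$$\begin{aligned}2\,\mathbf v\cdot K_X\mathbf v&=S^2\cos2\vartheta+SC\sin\chi,\\ \mathbf v\cdot D_X\mathbf v&=S^2\left[1+C^2+C\cos(\chi+\vartheta)\right].\end{aligned}\tag{S4}$$

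Since $1+C^2-C\ge3/4$, we have $D\ge\frac34S^2$ in both sectors.

Let $(x,y)=(v_b,v_d)$ in the $X$ sector and $(x,y)=(v_d,v_b)$ in the $P$ sector. In either case $\mathbf v'=-K^T\mathbf v$ takes the form

$$y'=\tfrac12S^2y,\qquad x'=q_1x+q_2y,\qquad q_1\le\tfrac12S^2,\quad|q_2|\le|S|.$$

Denote entrance and exit values by subscripts 0 and 1. Set $I=\int S^2x^2d\zeta$ and $N=x_0^2+y_1^2+I$. Because $y_1^2=y_0^2+\int S^2y^2d\zeta$, the numerator of Eq. (10) is at least $3N/4$.

Since $|y|\le|y_1|$ throughout, integrating $(x^2)'$ and applying the Cauchy–Schwarz inequality gives

$$x_1^2\le x_0^2+I+2|y_1|\sqrt{I\alpha/2}\le x_0^2+I+\sqrt{\alpha/2}\,(y_1^2+I).$$

The denominator of Eq. (10) is thus at most $(1+\sqrt{\alpha/2})N$, which proves Eq. (11).

### C. Proof of Eq. (13)

The quadratic form is block diagonal, so we test unit vectors in each sector.

The eigenvalues of $K_P+K_P^T$ are $\pm S$. In the $P$ sector the form is therefore at least $(|S|-W/2)^2\ge0$.

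In the $X$ sector, Eq. (S4) shows that the form equals

$$S^2+S^2C^2(1+\cos\chi)+WS^2(1-2S^2)+\tfrac14W^2+SC(W-S^2)\sin\chi .$$

The second term is nonnegative, and the last is at least $-S^2C^2-\frac14(W-S^2)^2$. For $0\le W\le1$ the sum is therefore at least

$$\tfrac34S^4+\tfrac32WS^2-2WS^4\ge\tfrac14WS^4\ge0 .$$

### D. Tapered single cell

Put $\xi=\zeta+4$, $S=2/\xi$, $\nu_+=1/\xi$, and $\nu_-=0$. In the order $(X_b,X_d,P_b,P_d)$,

$$M=\frac{M_0}{\xi}+O(\xi^{-2}),\qquad M_0=\begin{pmatrix}0&0&1&0\\2&0&0&1\\-1&0&0&-2\\0&-1&0&0\end{pmatrix},$$

and $D=4\xi^{-2}\,\mathrm{diag}(3,1,1,1)+O(\xi^{-3})$. The eigenvalues of $M_0$ are $\pm1$ and $\pm i\sqrt3$. The unit vector $\mathbf v_0=(-1,1,1,1)/2$ satisfies $-M_0^T\mathbf v_0=\mathbf v_0$.

We use Levinson's theorem [16] in the following form. If $A$ is constant with distinct eigenvalues and $\int^\infty\|Q(t)\|dt<\infty$, then for each eigenpair $(\lambda,\mathbf v_0)$ of $A$, the equation $d\mathbf v/dt=(A+Q)\mathbf v$ has a solution $e^{\lambda t}[\mathbf v_0+o(1)]$.

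In the variable $t=\ln\xi$, the equation $\mathbf v'=-M^T\mathbf v$ has this form with $A=-M_0^T$ and $Q=O(e^{-t})$. It therefore has a solution $\mathbf v=\xi[\mathbf v_0+o(1)]$, along which $\mathbf v\cdot D\mathbf v\to6$. Equation (10) then gives

$$V=\frac{O(1)+[6+o(1)]\,\alpha/2}{(\alpha/2+4)^2\,[1+o(1)]}=\frac{12+o(1)}{\alpha}.$$
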